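\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amscd}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{prob*}{Problem}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\cP}{\mathcal P}
\newcommand{\U}{\mathbb U}
\newcommand{\To}{\longrightarrow}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Sp}{Sp}

\title{A universal twisted Hilbert space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 Mathematics Subject Classification: 46M18, 46B03, 46B15, 03E15}

\begin{document}

\begin{abstract}
We prove: 1) There is a twisted Hilbert space $\U$, with a Schauder basis and isomorphic to its dual, such that every separable twisted Hilbert space is both a subspace and a quotient of $\U$. 2) The same holds for exact sequences. In particular, one quasilinear map generates all of $\Ext(\ell_2,\ell_2)$ by pullback and pushout. 3) Every analytic equivalence relation Borel reduces to isomorphism of twisted Hilbert spaces, even of those generated by centralizers on $\ell_2$. 4) No Borel condition decides which twisted Hilbert spaces are isomorphic to their duals. That some are not was shown by Castillo and Corr\^ea in [\emph{A twisted Hilbert space not isomorphic to its dual}, arXiv:2603.22484].
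\end{abstract}

\maketitle

\section{Introduction}

Terminology is collected in Section 2. All Banach spaces are separable, and the scalars may be real or complex.

Recent work has shown how different twisted Hilbert spaces can be from one another. Corr\^ea, Dantas and Rodr\'iguez-Vidanes \cite{cd} found a large family of them, none of which embeds into another. Castillo and Corr\^ea \cite{source} answered two questions of Cabello (see \cite{cabello}) with twisted Hilbert spaces that are not isomorphic to their duals and quasilinear maps that are not isomorphic to centralizers. They also produced many mutually incomparable elements of $\Ext(\ell_2,\ell_2)$. Earlier, the search for one twisted Hilbert sequence from which all others arise by pushout, or all by pullback, had led to negative results \cite{ccfm}.

Our main result, Theorem \ref{main}, is that all these objects nevertheless lie inside a single one. There is a twisted Hilbert sequence that contains every twisted Hilbert sequence and maps onto every one. It is isomorphically equivalent to its dual, and its middle space has a basis. No approximation property is assumed for the spaces being embedded.

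The closest earlier result that we know is due to Odell and Schlumprecht \cite{os}: there is a separable reflexive space containing all separable superreflexive spaces, hence all twisted Hilbert spaces. Such a space has trivial type, so it is far from being twisted Hilbert. We place the objects to be embedded on the branches of a tree, as in Schechtman's construction \cite{sch} of Pe\l czy\'nski's universal basis and in the amalgamations of \cite{ad,kurka}. Those constructions glue norms. The new point here is that quasilinear maps can be glued along an arbitrary tree at the cost of an absolute constant.

The same gluing determines how hard it is to classify twisted Hilbert spaces. Ferenczi, Louveau and Rosendal \cite{flr} proved that isomorphism of separable Banach spaces is a complete analytic equivalence relation. Lower bounds for the complexity of isomorphism between \emph{subspaces} of the Kalton--Peck space were obtained in \cite{rk}. We show in Theorem \ref{complexity} that the twisted Hilbert spaces themselves already carry the full complexity, and that Cabello's duality question has no Borel answer.

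\section{Preliminaries}

\subsection{Exact sequences}
Our general reference is \cite{hmbst}. A \emph{twisted Hilbert sequence} is an exact sequence $0\to K\to Z\to H\to0$ of Banach spaces in which $K$ and $H$ are Hilbert spaces. The space $Z$ is then a \emph{twisted Hilbert space}. It is reflexive, and the dual sequence is again a twisted Hilbert sequence. Consider a commutative diagram of operators
$$\begin{CD}
0@>>>K@>>>Z@>>>H@>>>0\\
@. @V\alpha VV @V\beta VV @VV\gamma V\\
0@>>>K'@>>>Z'@>>>H'@>>>0.
\end{CD}$$
If $\alpha,\beta,\gamma$ are isomorphic embeddings, the upper sequence \emph{embeds} into the lower one. If they are onto, the lower sequence is a \emph{quotient} of the upper one. If they are isomorphisms, the sequences are \emph{isomorphically equivalent}; for this it suffices that $\alpha$ and $\gamma$ be isomorphisms. Duality interchanges embeddings and quotients.

\subsection{Quasilinear maps and centralizers}\label{ql}
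Let $D$ be a dense subspace of $H$ and let $F:D\to K$ be homogeneous. We write $\|F\|=\sup_{\|x\|\le1}\|Fx\|$, and $Q(F)$ for the best constant in
$$\|F(x+x')-Fx-Fx'\|\le Q(F)(\|x\|+\|x'\|).$$
The map is \emph{quasilinear} if $Q(F)<\infty$; in finite dimensions this implies $\|F\|<\infty$. We denote by $Z(F)$ the completion of $K\times D$ under
$$\|(y,x)\|=\|y-Fx\|+\|x\|.$$
By Kalton's theorem \cite{kalton}, this quasinorm is equivalent to a norm, with a constant that depends only on an upper bound for $Q(F)$. Thus $F$ generates a twisted Hilbert sequence. Conversely \cite{kp}, every twisted Hilbert sequence is generated by $b-s$, where $b$ is any bounded homogeneous selector of the quotient map and $s$ is any linear selector defined on a dense subspace.

We write $F\equiv G$ if $F-G$ is the sum of a bounded map and a linear map. If everywhere defined maps $F$ and $G$ generate the two rows of the diagram above, then $\alpha F\equiv G\gamma$. Two more facts follow at once from the definitions.
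\begin{itemize}
\item If $\alpha,\gamma$ are isomorphic embeddings and $\|G\gamma-\alpha F\|<\infty$, then $(y,x)\mapsto(\alpha y,\gamma x)$ embeds the sequence of $F$ into that of $G$.
\item The \emph{$\ell_2$-sum} $F:(x_i)\mapsto(F_ix_i)$, defined on finitely supported families, has $Q(F)\le\sup_iQ(F_i)$. If this is finite, $Z(F)\simeq(\sum Z(F_i))_2$.
\end{itemize}
A \emph{centralizer on $\ell_2$} is a quasilinear map $F:c_{00}\to\ell_2$ such that $\|F(\xi x)-\xi Fx\|\le C\|\xi\|_\infty\|x\|$ for all $\xi\in\ell_\infty$ and $x\in c_{00}$.

\subsection{Forests and graded maps}
A \emph{forest} is a countable ordered set $T$ in which every set $\{s:s\le t\}$ is a finite chain. A \emph{segment} is a set $[s,t]=\{r:s\le r\le t\}$. A subset of $T$ is \emph{initial} if it contains the predecessors of its elements, and a \emph{branch} is an infinite initial chain. Each forest is enumerated so that every node comes after its predecessors.

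Let $(H_t)_{t\in T}$ and $(K_t)_{t\in T}$ be finite-dimensional Hilbert spaces. For $A\subset T$, let $H_A$ be the space of finitely supported vectors of $(\sum_{t\in A}H_t)_2$, and define $K_A$ likewise. The restriction of a vector $x$ to $A$ is written $x_A$ or $P_Ax$. A \emph{graded map} over $T$ is a homogeneous map $F$, defined on the union of the spaces $H_I$ with $I$ a segment, such that
$$F(H_I)\subset K_I\ \text{ for every segment }I,\qquad Q(F):=\sup_IQ(F|_{H_I})<\infty .$$
When $T=\N$, a graded map is a quasilinear map on all of $H_\N$.

\section{The universal sequence}

\begin{theorem}\label{main}
There is a twisted Hilbert sequence
\begin{equation}\label{useq}
0\To\ell_2\To\U\To\ell_2\To0
\end{equation}
with the following properties.
\begin{enumerate}
\item Every twisted Hilbert sequence embeds into \eqref{useq} and is a quotient of \eqref{useq}.
\item If $\Omega_\U$ generates \eqref{useq}, then every quasilinear map $\Phi:\ell_2\to\ell_2$ satisfies $\Phi\equiv\tau\,\Omega_\U\,\gamma$ for some operators $\tau,\gamma$ on $\ell_2$.
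\item The sequence \eqref{useq} is isomorphically equivalent to its dual, and $\U$ has a Schauder basis.
\item If $F$ is a graded map over $\N$, then $Z(F)$ is isomorphic to a complemented subspace of $\U$.
\end{enumerate}
\end{theorem}

The proof has four steps. We glue graded maps along a forest, embed an arbitrary sequence into a graded one, arrange all graded maps on one forest, and finally produce a basis.

\subsection{Gluing along a forest}
In this subsection $F$ is a graded map over $T$ with $Q(F)\le1$. For a partition $\cP$ of $T$ into segments, put
$$F_\cP(x)=\sum_{I\in\cP}F(x_I)\qquad(x\in H_T).$$
This is an $\ell_2$-sum, so $Q(F_\cP)\le1$. A fixed partition cuts most branches into pieces. We therefore let $\cP$ depend on $x$, and must control the effect of changing it.

\begin{lemma}\label{cut}
Let a segment be divided into consecutive segments $I_1<\dots<I_r$, and let $x_k\in H_{I_k}$. Then
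$$\Big\|F\Big(\sum_kx_k\Big)-\sum_kFx_k\Big\|\le7\Big(\sum_kk\|x_k\|^2\Big)^{1/2}.$$
\end{lemma}

\begin{proof}
Put $M^2=\sum k\|x_k\|^2$, let $x_k=0$ for $k>r$, and set $u_j=\sum_{2^j\le k<2^{j+1}}x_k$ for $j\ge0$. Split $u_j$ into its terms by $j$ rounds of halving. In each round the defects $F(v+v')-Fv-Fv'$ have norm at most $\sqrt2\|v+v'\|$, and they are mutually orthogonal because $F$ is graded. Hence
$$\Big\|Fu_j-\sum_{2^j\le k<2^{j+1}}Fx_k\Big\|\le\sqrt2\,j\|u_j\|.$$
These vectors are orthogonal for different $j$. Since $j^2\le2^{j+1}$, their sum has norm at most $2M$. The tails $v_j=\sum_{i\ge j}u_i$ satisfy $\|v_j\|\le2^{-j/2}M$, so
$$\Big\|Fv_0-\sum_jFu_j\Big\|\le\sum_j\|Fv_j-Fu_j-Fv_{j+1}\|\le\sqrt2\sum_j\|v_j\|\le5M.\qedhere$$
\end{proof}

A \emph{weight} is a finitely supported function $w:T\to[0,\infty)$, and $w(A)=\sum_{t\in A}w(t)$. Each $x\in H_T$ defines the weight $w_x(t)=\|x_t\|^2$. A partition $\cP$ into segments is \emph{$w$-greedy} if
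$$w(I)\le w(J)\quad\text{whenever $J\in\cP$ and $I$ is a segment with $\min I=\min J$.}$$
Such partitions exist. Take a finite initial set $S\supset\supp w$. Join each $t\in S$ that has immediate successors in $S$ to one of them, $t'$, for which $\max\{w(I):\min I=t'\}$ is largest. The resulting maximal paths, together with the singletons outside $S$, form a $w$-greedy partition. This is a weighted form of the long-path decomposition used in the theory of data structures \cite{bf}.

\begin{lemma}\label{compare}
Let $x\in H_T$ and let $w,w'\ge w_x$ be weights. If $\cP$ is $w$-greedy and $\cP'$ is $w'$-greedy, then
$$\|F_\cP x-F_{\cP'}x\|\le10\big(w(T)^{1/2}+w'(T)^{1/2}\big).$$
\end{lemma}

\begin{proof}
Let $\mathcal R$ be the common refinement of $\cP$ and $\cP'$. It divides each $I\in\cP$ into consecutive segments $I_1<\dots<I_r$, where $I_k=I\cap J_{I,k}$ with $J_{I,k}\in\cP'$.

Let $k\ge2$. The immediate predecessor of $\min I_k$ lies in $I_{k-1}$, hence outside $J_{I,k}$. So the segment $I_k\cup\dots\cup I_r$ starts at $\min J_{I,k}$, and greediness gives
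$$\|x_{I_k\cup\dots\cup I_r}\|^2\le w'(I_k\cup\dots\cup I_r)\le w'(J_{I,k}).$$
Each $J\in\cP'$ occurs at most once as a $J_{I,k}$ with $k\ge2$, because $\min J$ determines both $I$ and $k$. Therefore
$$\sum_{I\in\cP}\sum_kk\|x_{I_k}\|^2=\sum_{I\in\cP}\sum_k\|x_{I_k\cup\dots\cup I_r}\|^2\le\|x\|^2+w'(T)\le2w'(T).$$
By Lemma \ref{cut} and the orthogonality of the spaces $K_I$, $I\in\cP$, we get $\|F_\cP x-F_{\mathcal R}x\|\le10\,w'(T)^{1/2}$. Now interchange $\cP$ and $\cP'$.
\end{proof}

\begin{proposition}\label{glue}
The map $F$ extends to a quasilinear map $\Omega:H_T\to K_T$ with $Q(\Omega)\le64$. The projections $(y,x)\mapsto(y_A,x_A)$, for $A\subset T$ initial, are uniformly bounded on $Z(\Omega)$. In particular, the spaces $Z(F|_{H_t})$, $t\in T$, form a finite-dimensional decomposition (FDD) of $Z(\Omega)$.
\end{proposition}

\begin{proof}
For each $x$ choose a $w_x$-greedy partition $\cP_x$, the same for all nonzero multiples of $x$, and put $\Omega x=F_{\cP_x}x$. If $x$ is supported on a segment $[s,t]$, we take $\cP_x$ to consist of $\{r:r\le t\}$ and singletons. Then $\Omega$ extends $F$.

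Given $x,x'$, put $R=\|x\|+\|x'\|$ and $w=2(w_x+w_{x'})$, and let $\cP$ be $w$-greedy. For $z\in\{x,x',x+x'\}$ we have $w\ge w_z$, so Lemma \ref{compare} gives $\|\Omega z-F_\cP z\|\le10(\|z\|+\sqrt2R)$. Since $Q(F_\cP)\le1$,
$$\|\Omega(x+x')-\Omega x-\Omega x'\|\le(21+30\sqrt2)R\le64R.$$

Let $A$ be initial and $B=T\setminus A$. A segment meets each of $A$ and $B$ in a segment or in the empty set. Thus $\Omega(H_A)\subset K_A$ and $\Omega(H_B)\subset K_B$, and
$$\|P_A\Omega x-\Omega x_A\|=\|P_A(\Omega x-\Omega x_A-\Omega x_B)\|\le128\|x\|.$$
This bounds the projections. The last assertion follows because the first $n$ nodes of $T$ form an initial set for every $n$.
\end{proof}

\subsection{Every sequence embeds into a graded one}
We first show that every quasilinear map can be made tridiagonal.

\begin{lemma}\label{band}
For every sequence $0\to\ell_2\to Z\to\ell_2\to0$ there is a blocking $(E_n)_{n\ge1}$ of the unit vector basis such that the sequence is generated by a quasilinear map $\Phi:c_{00}\to c_{00}$ with
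$$\Phi(E_{[m,n]})\subset E_{[m-1,n+1]}\qquad(1\le m\le n;\ E_0=0).$$
\end{lemma}

\begin{proof}
Renorm $Z$ so that its norm extends that of the subspace $\ell_2$. Let $b$ be a homogeneous selector of the quotient map with $M=\|b\|<\infty$. Extend the coordinate functionals of the subspace to $z_j^*\in Z^*$, and put $R_kz=\sum_{j\le k}z_j^*(z)e_j$. Then $R_k$ extends the $k$-th basis projection of the subspace, and $R_kR_l=R_k$ for $k\le l$.

For each $k$ there is $N(k)$ such that
\begin{equation}\label{far}
\|R_kb(x)\|\le(M+1)\|x\|\quad\text{whenever }\min\supp x>N(k).
\end{equation}
Indeed, let $(x_i)$ be normalized and weakly null. By reflexivity, a subsequence of $(b(x_i))$ converges weakly to some $h$. This $h$ lies in the subspace and has norm at most $M$. As $R_k$ has finite rank, $\|R_kb(x_i)\|\to\|R_kh\|\le M$ along that subsequence, and \eqref{far} follows.

We define inductively $k_{-1}=k_0=0<k_1=1<k_2<\cdots$, the blocks $E_n=[e_i:k_{n-1}<i\le k_n]$, and a linear selector $s$ by
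$$s(e_i)=b(e_i)-R_{k_{n-2}}b(e_i)\qquad(e_i\in E_n).$$
Put $\Phi_0=b-s$. Once $k_1,\dots,k_n$ are chosen, $s$ is defined on $E_{[1,n]}$. Take a finite set $\{x_j\}$ in the unit sphere of $E_{[1,n]}$ such that every $x$ in that sphere has $\|s(x-x_j)\|\le1$, and hence $\|\Phi_0x-\Phi_0x_j\|\le2M+1$, for some $j$. Choose $k_{n+1}>\max(k_n,N(k_n))$ with $\|(1-R_{k_{n+1}})\Phi_0x_j\|\le1$ for all $j$. Then
$$\|(1-R_{k_{n+1}})\Phi_0x\|\le(2M+2)\|x\|\qquad(x\in E_{[1,n]}).$$
If instead $x\in E_{[n+2,\infty)}$, then $R_{k_n}s(x)=0$, so $\|R_{k_n}\Phi_0x\|\le(M+1)\|x\|$ by \eqref{far}.

Now put $\Phi x=P_{[m-1,n+1]}\Phi_0x$, where $[m,n]$ is the smallest interval with $x\in E_{[m,n]}$. The two estimates show that $\|\Phi-\Phi_0\|<\infty$.
\end{proof}

\begin{proposition}\label{graded}
Every twisted Hilbert sequence embeds into one generated by a graded map over $\N$.
\end{proposition}

\begin{proof}
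After adding a trivial sequence, we may assume that both ends are $\ell_2$. Let $\Phi$ and $(E_n)$ be as in Lemma \ref{band}, and let $P_n$ be the projection onto $E_n$. Let $H_n$ be a separate copy of $E_{[n-1,n+1]}$, and $K_n=E_n$. For $x\in c_{00}$ and $u=(u_n)\in H_\N$, define
$$\gamma x=(P_{[n-1,n+1]}x)_n,\qquad \rho u=\sum_nP_nu_n,\qquad\Lambda u=\sum_nP_n\Phi(u_n).$$
Then $\gamma$ and $\rho$ are bounded and $\rho\gamma$ is the identity. The map $\Lambda$ is an $\ell_2$-sum of maps $H_n\to K_n$, so it is quasilinear. Put
$$\Gamma=\Phi-\Lambda\gamma,\qquad\Psi_0=\Lambda+\Gamma\rho .$$
These maps are quasilinear and $\Psi_0\gamma=\Phi$. So the sequence of $\Phi$ embeds into that of $\Psi_0$.

Let $u\in H_{[m,n]}$ and $x=\rho u\in E_{[m,n]}$. Then $\Lambda u\in K_{[m,n]}$ and $\Gamma x\in E_{[m-1,n+1]}$. Since $P_{n+1}\Phi(x-P_nx)=0$,
$$P_{n+1}\Gamma x=P_{n+1}\big(\Phi x-\Phi(P_nx)\big)=P_{n+1}\big(\Phi x-\Phi(P_nx)-\Phi(x-P_nx)\big),$$
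and this has norm at most $2Q(\Phi)\|u\|$. The same argument applies to $P_{m-1}\Gamma x$. Define $\Psi u=P_{[m,n]}\Psi_0u$, where $[m,n]$ is the smallest interval supporting $u$. Then $\Psi$ is graded and $\|\Psi-\Psi_0\|\le4Q(\Phi)$.
\end{proof}

\subsection{One forest for all graded maps}

\begin{proposition}\label{forest}
There is a graded map $F$ over a forest $T$, with $Q(F)\le15$, such that every graded map $\Psi$ over $\N$ with $Q(\Psi)\le1$ is at bounded distance from the restriction of $F$ to a branch, after an isometric identification of the coordinate spaces.
\end{proposition}

\begin{proof}
For a finite list $d=(d_i,d_i')_{i\le n}$ of dimensions, let $\mathcal G_d$ be the set of graded maps $G$ over $\{1,\dots,n\}$ with $H_i=\ell_2^{d_i}$, $K_i=\ell_2^{d_i'}$ and $Q(G)\le1$. We claim that $\mathcal G_d$ has a countable subset $\mathcal D_d$ such that every element of $\mathcal G_d$ is within distance $7$ of an element of $\mathcal D_d$.

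Fix $M\in\N$ and a finite $1/M$-net $\{x_j\}$ of the unit sphere. Suppose $G,G'\in\mathcal G_d$ have norm at most $M$ and $\|Gx_j-G'x_j\|\le1$ for all $j$. Writing a unit vector as $x=x_j+r$ with $\|r\|\le1/M$, we get
$$\|Gx-G'x\|\le1+2M\|r\|+2(1+\|r\|)\le7.$$
So finitely many maps suffice for each $M$, which proves the claim.

Consider finite lists $t=(d_i,d_i',G_i)_{i\le n}$, $n\ge1$, such that $G_i\in\mathcal D_{(d_j,d_j')_{j\le i}}$ for each $i$. Such a list defines a graded map $F_t$ over $\{1,\dots,n\}$ by $F_tx=G_ix$, where $i=\max\supp x$. If $t'$ extends $t$, then $F_{t'}$ extends $F_t$. Let $T$ be the set of lists with $Q(F_t)\le15$, ordered by extension. For $t$ of length $n$, put $H_t=\ell_2^{d_n}$ and $K_t=\ell_2^{d_n'}$. The maps $F_t$ together form a graded map $F$ over the forest $T$.

Given $\Psi$, choose for each $n$ a map $G_n$ in the appropriate set $\mathcal D_d$ within distance $7$ of $\Psi|_{H_{[1,n]}}$. Each resulting $F_t$ is within distance $7$ of a restriction of $\Psi$, so $Q(F_t)\le15$. These lists $t$ form the required branch.
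\end{proof}

\subsection{A basis}
A space with an FDD is complemented in a space with a basis \cite{jrz,pel}. We need the complement to be twisted Hilbert, so the blocks must be enlarged in a different way. The next proof uses a discrete form of the classical fact that indicators of intervals are multipliers of Sobolev spaces of order less than $1/2$.

\begin{lemma}\label{haar}
Let $G$ be a quasilinear map between finite-dimensional Hilbert spaces with $Q(G)\le15$. There is another such map $G'$, with $Q(G')\le15$, such that $Z(G)\oplus_2Z(G')$ has a basis whose basis constant is bounded by an absolute constant.
\end{lemma}

\begin{proof}
All equivalences in this proof have absolute constants. Let $|\cdot|$ be a norm equivalent to the quasinorm of $E=Z(G)$. For $v=(y,x)\in E$ and $k\ge0$, put
$$|v|_k=\|x\|+2^{-k/4}|v|\approx\|x\|+2^{-k/4}\|y-Gx\|.$$
Then $(E,|\cdot|_k)$ is uniformly isomorphic to $Z(2^{-k/4}G)$, and $|v|_l\le2^{|k-l|/4}|v|_k$.

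Choose $N$ with $\|G\|\le2^{N/4}$. Let $Y$ be the space of functions $f:[0,1)\to E$ that are constant on the dyadic intervals of length $2^{-N}$. In the $L_2$-normalized Haar system, give the constant function level $0$, and give the other functions level $k\ge1$ when their support has length $2^{1-k}$. Norm $Y$ by
$$\|f\|^2=\sum_h\Big|\int fh\Big|^2_{\mathrm{level}(h)}.$$
Then $Y$ is uniformly isomorphic to $Z(G)\oplus_2Z(G')$, where $G'$ is the $\ell_2$-sum of $2^{k-1}$ copies of $2^{-k/4}G$ for each $1\le k\le N$.

Let $M_j$ be multiplication by the indicator of $[0,j2^{-N})$. On each level $k$, at most one Haar function $h_k$ has $j2^{-N}$ in the interior of its supporting interval. Every other Haar function is fixed or annihilated by $M_j$. By self-adjointness, the span of the $h_k$ is invariant under $M_j$. For $k\le l$,
$$\Big|\int(M_jh_k)h_l\Big|\le\|h_k\|_\infty\|h_l\|_1\le\sqrt2\,2^{-(l-k)/2}.$$
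Schur's test gives $\|M_j:Y\to Y\|\le\sqrt2\sum_{i\in\mathbb Z}2^{-|i|/4}$.

The range of $M_j-M_{j-1}$ consists of the functions $f=2^{N/2}1_\Delta v$, where $v=(y,x)\in E$ and $\Delta$ is a fixed dyadic interval of length $2^{-N}$. The function $2^{N/2}1_\Delta$ has one nonzero Haar coefficient on each level $k\le N$, of modulus $\approx2^{(k-N)/2}$. Therefore
\begin{align*}
\|f\|^2&\approx\sum_{k\le N}2^{k-N}\big(\|x\|^2+2^{-k/2}\|y-Gx\|^2\big)\\
&\approx\|x\|^2+2^{-N/2}\|y-Gx\|^2\approx\|x\|^2+2^{-N/2}\|y\|^2,
\end{align*}
where the last step uses the choice of $N$. So these ranges are uniformly Hilbertian. Concatenating orthonormal bases of them gives the required basis of $Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $F$ and $T$ from Proposition \ref{forest}. Applying Proposition \ref{glue} to $F/15$, extend $F$ to a quasilinear map $\Omega$. Multiplying a quasilinear map by a nonzero scalar gives an isomorphically equivalent sequence. Hence the sequence of every graded map over $\N$ embeds into that of $\Omega$. Its middle space is complemented in $Z(\Omega)$, since branches are initial. By Proposition \ref{graded}, every twisted Hilbert sequence embeds into that of $\Omega$.

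Apply Lemma \ref{haar} to each $F|_{H_t}$ to obtain $G_t'$, and let $\Omega'$ be the $\ell_2$-sum of these maps. The twisted Hilbert space $W=Z(\Omega)\oplus Z(\Omega')$ has an FDD with blocks $Z(F|_{H_t})\oplus Z(G_t')$. These blocks have bases with uniformly bounded constants, so $W$ has a basis. By reflexivity, so does $W^*$.

Let \eqref{useq} be the direct sum of the sequence of $W$ and its dual, so that $\U=W\oplus W^*$. Then (3), (4) and the first half of (1) hold. For the second half of (1), embed the dual of the given sequence into \eqref{useq}, dualize, and use (3). Finally, an embedding $(\alpha,\beta,\gamma)$ of the sequence of $\Phi$ gives $\alpha\Phi\equiv\Omega_\U\gamma$. As $\alpha$ is an embedding between Hilbert spaces, it has a bounded left inverse $\tau$, and (2) follows.
\end{proof}

\section{Classifying twisted Hilbert spaces}

Let $\mathrm{SB}$ be the standard Borel space of closed subspaces of $C[0,1]$ with the Effros structure.

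\begin{theorem}\label{complexity}
Let $\Xi$ be a Polish space.
\begin{enumerate}
\item For every analytic equivalence relation $R$ on $\Xi$ there is a Borel map $\xi\mapsto X_\xi$ into $\mathrm{SB}$ such that each $X_\xi$ is isomorphic to a twisted Hilbert space generated by a centralizer on $\ell_2$, and
$$\xi\,R\,\eta\iff X_\xi\simeq X_\eta.$$
\item For every analytic set $B\subset\Xi$ there is a Borel map $\xi\mapsto Y_\xi$ into $\mathrm{SB}$ such that each $Y_\xi$ is a twisted Hilbert space, and
$$\xi\in B\iff Y_\xi\simeq Y_\xi^*.$$
\end{enumerate}
In particular, no Borel subset of $\mathrm{SB}$ separates the twisted Hilbert spaces that are isomorphic to their duals from those that are not.
\end{theorem}

We follow the scheme of \cite{flr}, where an analytic set is recovered from a space as the set of $p$ for which the space contains $\ell_p$. Powers of the logarithm will play the role of the exponents $p$.

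\subsection{Kalton--Peck maps on a forest}
For $\theta\in[\frac14,\frac34]$, put $\varphi_\theta(\lambda)=(1+\lambda)^\theta$. For $\lambda,h\ge0$, the increment $\varphi_\theta(\lambda+h)-\varphi_\theta(\lambda)$ is nondecreasing in $\theta$, and
\begin{equation}\label{phi}
0\le\varphi_\theta(\lambda+h)-\varphi_\theta(\lambda)\le\min\{h^\theta,\ (1+\lambda)^{-1/4}h\}.
\end{equation}
Let $T$ be a forest, and let $a:T\to[\frac14,\frac34]$ be a function that has a limit $a(b)$ along every branch $b$. For $x\in c_{00}(T)$, put
$$m_x(t)=\max\{\|x_I\|:I\text{ a segment},\ \min I=t\}$$
and
$$\Omega_ax(t)=x(t)\,\varphi_{a(t)}\Big(\log\frac{m_x(t)}{|x(t)|}\Big).$$
Here and below, terms with $x(t)=0$ are zero. If $\cP$ is $w_x$-greedy, then
\begin{equation}\label{mg}
m_x(t)\le\|x_J\|\qquad(t\in J\in\cP),
\end{equation}
because a segment starting at $t$ extends to one starting at $\min J$. For every chain $q$ and every $r>0$,
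\begin{equation}\label{weak}
\sum_{t\in q,\ m_x(t)\le r}|x(t)|^2\le r^2,\qquad\sum_{t\in q}|x(t)|^2\log_+^2\frac r{m_x(t)}\le\frac{r^2}2 .
\end{equation}
The first inequality follows by looking at the least node in the sum. It bounds the second sum by $\int_0^\infty2v\,r^2e^{-2v}\,dv=r^2/2$.

\begin{lemma}\label{selfdual}
The map $\Omega_a$ is a centralizer, and $X_a(T):=Z(\Omega_a)$ is isomorphic to its dual.
\end{lemma}

\begin{proof}
For $x$ supported on a segment, put $Fx(t)=x(t)\varphi_{a(t)}(\log(\|x\|/|x(t)|))$. The argument of \cite{kp} gives $Q(F)\le6$, as follows. Let $z\in\{x,x',x+x'\}$, $R=\|x\|+\|x'\|$ and $r(t)=|x(t)|+|x'(t)|$. Inside the logarithm defining $Fz$, replace $\|z\|$ by $R$, and then $|z(t)|$ by $r(t)$. The functions $\varphi_\theta$ are $1$-Lipschitz and $u\log(v/u)\le v$ for $0<u\le v$, so each replacement changes $Fz$ by at most $R$. The resulting expression is linear in $z$.

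If $\cP$ is $w_x$-greedy, then \eqref{mg} and \eqref{weak} give
$$\|\Omega_ax-F_\cP x\|^2\le\sum_{J\in\cP}\sum_{t\in J}|x(t)|^2\log^2\frac{\|x_J\|}{m_x(t)}\le\|x\|^2.$$
So $\Omega_a$ is at bounded distance from the extension of $F$ built in Proposition \ref{glue}, and is quasilinear. It commutes with unimodular multipliers. By convexity, the maps $(y,x)\mapsto(\xi y,\xi x)$ with $\|\xi\|_\infty\le1$ are uniformly bounded on $Z(\Omega_a)$. Applying them to $(\Omega_ax,x)$ shows that $\Omega_a$ is a centralizer.

Write $\langle x,x'\rangle=\sum_tx(t)x'(t)$. If $x,x'$ are supported on one segment, the inequality $uv|\log(u/v)|\le(u^2+v^2)/2$ gives
$$|\langle Fx,x'\rangle-\langle x,Fx'\rangle|\le\|x\|\|x'\|.$$
By Cauchy--Schwarz, every $F_\cP$ satisfies the same estimate on $c_{00}(T)$. Given unit vectors $x,x'$, take $\cP$ to be $(w_x+w_{x'})$-greedy and use Lemma \ref{compare}. We find that $|\langle\Omega_ax,x'\rangle-\langle x,\Omega_ax'\rangle|$ is bounded by an absolute constant. Therefore $\langle y,x'\rangle-\langle x,y'\rangle$ is a bounded bilinear form in $(y,x),(y',x')\in X_a(T)$. It maps the sequence of $\Omega_a$ to its dual and induces isomorphisms at both ends, so $X_a(T)\simeq X_a(T)^*$.
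\end{proof}

We also need the tree version of the pullback spaces of \cite{source}. Let $V(T)$ be the twisted Hilbert space generated by $x\mapsto(\Omega_{1/4}x,\Omega_{3/4}x)$, where the subscripts denote constant functions. The coordinates give an FDD of $X_a(T)$ and of $V(T)$. If $A\subset T$ is initial, then $X_a(A)$ and $V(A)$ are complemented subspaces of $X_a(T)$ and $V(T)$. A disjoint union of forests gives the $\ell_2$-sum of the corresponding spaces.

\subsection{Recovering the exponents}
A weakly null sequence $(z_n)$ in a Banach space has \emph{growth function} $g$ if, for every $N$,
$$\Big\|\sum_{n\in A}z_n\Big\|\To g(N)\qquad\text{as }\min A\to\infty,\ |A|=N.$$
By Ramsey's theorem, every weakly null sequence has a subsequence with a growth function. Put
$$g_\theta(N)=\frac{g(N)}{\sqrt N\,\log^\theta(3N)}.$$
Let $\Sp(X)$ be the set of $\theta\in[\frac14,\frac34]$ for which $X$ contains a weakly null sequence with $0<\inf g_\theta\le\sup g_\theta<\infty$. If $X$ embeds isomorphically into $Y$, then $\Sp(X)\subset\Sp(Y)$.

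\begin{lemma}\label{growth}
Let $(z_n)$ be a weakly null sequence in $X_a(T)$ with growth function $g$. Let $\theta\in[\frac14,\frac34]$ be different from $a(b)$ for every branch $b$. Then $g_\theta(N)$ tends to $0$ or to $\infty$. If $T$ has no branch, it tends to $0$. The same holds in $V(T)$, with $a\equiv3/4$.
\end{lemma}

\begin{proof}
Implicit constants may depend on the sequence but not on $N$. After passing to a subsequence, perturbing and rescaling, we may assume that the $z_n=(y_n,x_n)$ are successive finite blocks of the FDD with $\|x_n\|\le1$. Write $m_n=m_{x_n}$ and $\lambda_n=\log(m_n/|x_n|)$. For $|A|=N$, put
$$x=\sum_{n\in A}x_n,\qquad D_A=\Omega_ax-\sum_{n\in A}\Omega_ax_n.$$
The vectors $y_n-\Omega_ax_n$ are bounded and disjointly supported. Hence
\begin{equation}\label{DA}
\sqrt N+\Big\|\sum_{n\in A}z_n\Big\|\approx\sqrt N+\|D_A\|.
\end{equation}
For $n\in A$ and $t\in\supp x_n$,
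\begin{equation}\label{Dt}
|D_A(t)|=|x_n(t)|\Big[\varphi_{a(t)}\Big(\lambda_n(t)+\log\frac{m_x(t)}{m_n(t)}\Big)-\varphi_{a(t)}(\lambda_n(t))\Big].
\end{equation}
This is nondecreasing in $a(t)$. So \eqref{DA} also holds in $V(T)$, with $a\equiv3/4$, and the rest of the proof applies to both spaces.

\emph{Step 1: the chains that carry the sequence.} Take a $w_{x_n}$-greedy partition. List its members that meet $\supp x_n$ as $J_{n,1},J_{n,2},\dots$, so that $r_{n,k}=\|(x_n)_{J_{n,k}}\|$ is nonincreasing in $k$. Let $p_{n,k}=\{t:t\le\max J_{n,k}\}$. Once the list is exhausted, put $r_{n,k}=0$ and $p_{n,k}=\emptyset$. Passing to a subsequence, we may assume for each $k$ that $r_{n,k}\to r_k$ and that $p_{n,k}$ converges pointwise to an initial chain $p_k$. Then $(r_k)$ is nonincreasing and $\sum r_k^2\le1$.

Put $q_k=p_k\setminus\bigcup_{j<k}p_j$. Let $\mu=r_k$ on $q_k$, and $\mu=0$ outside $\bigcup_kq_k$. Then
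\begin{equation}\label{mu}
\limsup_nm_n(t)\le\mu(t)\qquad(t\in T).
\end{equation}
Indeed, if $m_n(t)>0$, then by \eqref{mg} the node $t$ lies in some $J_{n,k(n)}$, and $m_n(t)\le r_{n,k(n)}\le k(n)^{-1/2}$. This tends to $0$ along any subsequence on which $k(n)\to\infty$. If $k(n)=k$ infinitely often, then $t\in p_k$, so $r_k\le\mu(t)$.

We may also assume that the limits
$$\sigma_k=\lim_n\|(x_n)_{q_k}\|^2,\qquad\delta_k=\lim_n\|(x_n)_{q_k}\|_\infty$$
exist. Note that $\sum\sigma_k\le1$. A finite $q_k$ misses $\supp x_n$ for large $n$. If $q_k$ is infinite, then $p_k$ is a branch, and we put $\theta_k=(a(p_k)+\theta)/2\ne\theta$.

\emph{Step 2: suppose that $\theta_k>\theta$ and $\delta_k>0$ for some $k$.} Put $\delta=\delta_k/2$. For large $n$ there is $t_n\in q_k$ with $|x_n(t_n)|\ge\delta$ and $a(t_n)\ge\theta_k$. The $t_n$ increase along $q_k$. If $\min A$ is large and $n$ lies in the first half of $A$, then $m_x(t_n)\ge\delta\sqrt{N/2}$, while $\lambda_n(t_n)\le\log(1/\delta)$. By \eqref{Dt}, $|D_A(t_n)|\gtrsim\log^{\theta_k}N$ for large $N$. Thus $g(N)\gtrsim\sqrt N\log^{\theta_k}N$ for large $N$, and $g_\theta\to\infty$.

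\emph{Step 3: suppose that $\delta_k=0$ whenever $\theta_k>\theta$.} This covers the case where $T$ has no branch. Fix $N$. By \eqref{mu}, there are sets $A$ of size $N$, with $\min A$ arbitrarily large, such that
$$m_l(t)\le\mu(t)+m_n(t)/N\qquad(n<l\text{ in }A,\ t\in\supp x_n).$$
A segment starting in $\supp x_n$ misses the earlier blocks. So $m_x\le2m_n+N\mu$ on $\supp x_n$. On that set define
$$h_n=\log\Big(2+\frac{N\mu}{m_n}\Big),\qquad\Delta_n=|x_n|\big[\varphi_a(\lambda_n+h_n)-\varphi_a(\lambda_n)\big].$$
By \eqref{DA} and \eqref{Dt},
$$g(N)^2/N\lesssim1+\limsup_n\sum_t\Delta_n(t)^2.$$

Choose $k_0$ with $N^2\sum_{k>k_0}r_k^2\le1$. We have $\Delta_n\le|x_n|h_n$ and $h_n\le\log3+\log_+(N\mu/m_n)$. By \eqref{weak}, the nodes outside $q_1\cup\dots\cup q_{k_0}$ contribute at most $2\log^23+1\le4$ to the sum. It remains to consider the infinite chains $q_k$ with $k\le k_0$.

Suppose $\theta_k>\theta$, and let $0<\eta<1$. On $q_k\cap\{m_n\ge\eta\}$, the functions $h_n$ are uniformly bounded, and $\lambda_n\to\infty$ uniformly because $\delta_k=0$. By \eqref{phi}, the contribution of these nodes tends to $0$. On the rest of $q_k$ we use $h_n\le\log(3N/\eta)+\log_+(\eta/m_n)$. By \eqref{weak}, the contribution there is at most $2\eta^2\log^2(3N/\eta)+\eta^2$. As $\eta$ is arbitrary, $q_k$ contributes nothing in the limit.

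Suppose $\theta_k<\theta$. For large $n$ we have $a\le\theta_k$ on $q_k\cap\supp x_n$. There, by \eqref{phi},
$$\Delta_n\le|x_n|h_n^{\theta_k}\le|x_n|\Big(2\log^{\theta_k}(3N)+\log_+\frac{r_k}{m_n}\Big).$$
So in the limit $q_k$ contributes at most $8\sigma_k\log^{2\theta_k}(3N)+r_k^2$.

Altogether,
$$g_\theta(N)^2\lesssim\log^{-2\theta}(3N)+\sum_{k:\,\theta_k<\theta}\sigma_k\log^{2(\theta_k-\theta)}(3N),$$
which tends to $0$ by dominated convergence.
\end{proof}

\begin{proposition}\label{spectrum}
$\Sp(X_a(T))=\{a(b):b\text{ is a branch of }T\}$.
\end{proposition}

\begin{proof}
Lemma \ref{growth} gives one inclusion. For the other, let $b=\{t_1<t_2<\cdots\}$ be a branch. The vectors $z_n=(0,e_{t_n})$ are bounded blocks of an FDD of a reflexive space, so they are weakly null. When $|A|=N$ and $\min A\to\infty$, the quasinorm of $\sum_{n\in A}z_n$ tends to
$$\sqrt N+\Big(\sum_{j\le N}\varphi_{a(b)}(\log\sqrt j)^2\Big)^{1/2}\approx\sqrt N\log^{a(b)}(3N).\qedhere$$
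\end{proof}

\subsection{Proof of Theorem \ref{complexity}}
Write $\omega=\{0,1,\dots\}$, and let $\N\times T$ denote the disjoint union of countably many copies of $T$. The spaces built on $\N\times T$ are isomorphic to their squares. By Pe\l czy\'nski's decomposition method, two such spaces are isomorphic as soon as each embeds complementably into the other.

\emph{Part (1).} A tree $T$ on $2\times\omega$ is \emph{normal} if $(u,s)\in T$ and $s\le s'$ coordinatewise imply $(u,s')\in T$. Let $A(T)\subset2^\omega$ be the projection of its set of branches. Write $S\preceq T$ if there is $\beta\in\omega^\omega$ such that $(u,s+\beta|_{|s|})\in T$ for all $(u,s)\in S$. It is proved in \cite[Section 5]{flr} that for every analytic equivalence relation $R$ there is a Borel map $\xi\mapsto T_\xi$ into the nonempty normal trees such that
$$\xi\,R\,\eta\ \Longrightarrow\ T_\xi\preceq T_\eta\preceq T_\xi,\qquad\neg(\xi\,R\,\eta)\ \Longrightarrow\ A(T_\xi)\ne A(T_\eta).$$
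Put
$$a(u,s)=\frac14+\sum_{i<|u|}u(i)3^{-i-1},\qquad X_\xi=X_a(\N\times T_\xi).$$
Each $X_\xi$ is the closed span of a set of blocks in the fixed space built on the full tree. Meeting a given open subset of that space is an open condition on the tree. So $\xi\mapsto X_\xi$ is Borel.

If $S\preceq T$, translation by $\beta$ is an order isomorphism of $S$ onto an initial subset of $T$, and it preserves $a$. Hence $\xi\,R\,\eta$ implies that each of $X_\xi$ and $X_\eta$ embeds complementably into the other, so $X_\xi\simeq X_\eta$. Conversely, the map $u\mapsto\frac14+\sum_iu(i)3^{-i-1}$ is injective on $2^\omega$. By Proposition \ref{spectrum}, $\Sp(X_\xi)$ therefore determines $A(T_\xi)$, and $X_\xi\simeq X_\eta$ implies $\xi\,R\,\eta$.

\emph{Part (2).} Every analytic set Borel reduces to the set of trees on $\omega$ that have a branch \cite[27.1]{kechris}, so it suffices to treat that set. For a tree $S$ on $\omega$, let $\widehat S$ be the tree of finite sequences that dominate coordinatewise an element of $S$ of the same length. By K\"onig's lemma, $\widehat S$ has a branch if and only if $S$ does. Put
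$$V=V(\N\times\omega^{<\omega}),\qquad V_S=V(\N\times\widehat S),\qquad Y_S=V_S\oplus V^*.$$
As before, $S\mapsto Y_S\subset V\oplus V^*$ is Borel.

If $S$ has a branch $\beta$, translation by $\beta$ maps $\omega^{<\omega}$ onto an initial subset of $\widehat S$. Then $V_S\simeq V$, and $Y_S\simeq V\oplus V^*$ is isomorphic to its dual.

Suppose that $S$ has no branch. The map $(y,y',x)\mapsto(y,x)$ sends $V$ onto $X_{1/4}(\N\times\omega^{<\omega})$. By Lemma \ref{selfdual}, this space embeds into $V^*$, and so $\frac14\in\Sp(Y_S)$.

On the other hand, $(y,y',x)\mapsto((y,x),(y',x))$ embeds $V_S$ into
$$L=X_{1/4}(\N\times\widehat S)\oplus X_{3/4}(\N\times\widehat S).$$
Hence $V_S^*$ is a quotient of $L^*\simeq L$. By reflexivity, every weakly null sequence in $V_S^*$ has a subsequence that lifts to a weakly null sequence in $L$. Lemma \ref{growth} now shows that $g_{1/4}\to0$ for every growth function in $V_S^*$. The same lemma shows that $g_{1/4}$ tends to $0$ or to $\infty$ for every growth function in $V$. Since $Y_S^*\simeq V_S^*\oplus V$, we conclude that $\frac14\notin\Sp(Y_S^*)$. Thus $Y_S\not\simeq Y_S^*$.

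The last assertion of the theorem follows from (2) with $B$ not Borel. \qed

\section{Further remarks and open questions}

\subsection{Both operators are needed}
Neither $\tau$ nor $\gamma$ can be omitted from Theorem \ref{main}(2), whatever map $\Omega$ is used in place of $\Omega_\U$. For centralizers this is \cite[Proposition 3.8]{ccfm}; see also the discussion in \cite[Section 4]{source}.

In general it follows from a result of \cite{ccs}: for every quasilinear map $\Omega$ on $\ell_2$ there are subspaces of arbitrarily large finite dimension on which $\Omega$ is uniformly close to linear maps. After passing to smaller subspaces, these may be taken mutually orthogonal. Let $\Phi$ be the Kalton--Peck map of an orthonormal basis that contains a basis of each of them. The distance from $\Phi$ to the linear maps is unbounded on these subspaces, so $\Phi\not\equiv\tau\Omega$ for every $\tau$. Pullbacks are excluded by duality.

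\subsection{Complemented copies}
A centralizer $F$ on $\ell_2$ is at bounded distance from the graded map $x\mapsto P_{\supp x}Fx$. So, by Theorem \ref{main}(4), $\U$ contains complemented copies of all spaces generated by such centralizers. It also contains complemented copies of the spaces $Z(\varphi,\psi)$ of \cite{source} and of the Enflo--Lindenstrauss--Pisier space \cite{elp}, since their defining maps are graded. Every complemented subspace of $\U$ has the bounded approximation property. We do not know whether this is the only obstruction.

\begin{prob*}
Is every twisted Hilbert space with the bounded approximation property isomorphic to a complemented subspace of $\U$?
\end{prob*}

\begin{thebibliography}{99}

\bibitem{ad} S.A. Argyros, P. Dodos, \emph{Genericity and amalgamation of classes of Banach spaces}, Adv. Math. 209 (2007), 666--748.

\bibitem{bf} M.A. Bender, M. Farach-Colton, \emph{The level ancestor problem simplified}, Theoret. Comput. Sci. 321 (2004), 5--12.

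\bibitem{cabello} F. Cabello S\'anchez, \emph{Nonlinear centralizers in homology}, Math. Ann. 358 (2014), 779--798.

\bibitem{hmbst} F. Cabello S\'anchez, J.M.F. Castillo, \emph{Homological Methods in Banach Space Theory}, Cambridge Univ. Press, 2023.

\bibitem{ccs} F. Cabello S\'anchez, J.M.F. Castillo, J. Su\'arez, \emph{On strictly singular nonlinear centralizers}, Nonlinear Anal. 75 (2012), 3313--3321.

\bibitem{source} J.M.F. Castillo, W.H.G. Corr\^ea, \emph{A twisted Hilbert space not isomorphic to its dual}, arXiv:2603.22484.

\bibitem{ccfm} J.M.F. Castillo, W. Cuellar, V. Ferenczi, Y. Moreno, \emph{Complex structures on twisted Hilbert spaces}, Israel J. Math. 222 (2017), 787--814.

\bibitem{cd} W. Corr\^ea, S. Dantas, D.L. Rodr\'iguez-Vidanes, \emph{Twisted Hilbert spaces defined by bi-Lipschitz maps}, arXiv:2408.07827.

\bibitem{elp} P. Enflo, J. Lindenstrauss, G. Pisier, \emph{On the ``three space problem''}, Math. Scand. 36 (1975), 199--210.

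\bibitem{flr} V. Ferenczi, A. Louveau, C. Rosendal, \emph{The complexity of classifying separable Banach spaces up to isomorphism}, J. London Math. Soc. 79 (2009), 323--345; arXiv:math/0610289.

\bibitem{jrz} W.B. Johnson, H.P. Rosenthal, M. Zippin, \emph{On bases, finite dimensional decompositions and weaker structures in Banach spaces}, Israel J. Math. 9 (1971), 488--506.

\bibitem{kalton} N.J. Kalton, \emph{The three space problem for locally bounded $F$-spaces}, Compositio Math. 37 (1978), 243--276.

\bibitem{kp} N.J. Kalton, N.T. Peck, \emph{Twisted sums of sequence spaces and the three space problem}, Trans. Amer. Math. Soc. 255 (1979), 1--30.

\bibitem{kechris} A.S. Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.

\bibitem{kurka} O. Kurka, \emph{Amalgamations of classes of Banach spaces with a monotone basis}, arXiv:1504.06862.

\bibitem{os} E. Odell, Th. Schlumprecht, \emph{A universal reflexive space for the class of uniformly convex Banach spaces}, Math. Ann. 335 (2006), 901--916.

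\bibitem{pel} A. Pe\l czy\'nski, \emph{Any separable Banach space with the bounded approximation property is a complemented subspace of a Banach space with a basis}, Studia Math. 40 (1971), 239--243.

\bibitem{rk} N. de Rancourt, O. Kurka, \emph{The ergodicity of Orlicz sequence spaces}, arXiv:2501.17756.

\bibitem{sch} G. Schechtman, \emph{On Pe\l czy\'nski's paper ``Universal bases''}, Israel J. Math. 22 (1975), 181--184.

\end{thebibliography}

\end{document}
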